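# Unitary lowest weight modules for the stabilizer of a point in Diff(S¹)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanimoto introduced generalized Verma modules for the subalgebra of the Virasoro algebra that fixes a point of the circle. He determined when they are irreducible and left open when they are unitary. We solve this problem for every central charge $c>1$. The unitary set is an explicit region with nonempty interior, and every complex lowest weight occurs in it.

## 1. Introduction

Let $\mathcal K$ be the subalgebra of the Virasoro algebra spanned by the central element and the $K_n=L_n-L_0$, with $K_n^*=K_{-n}$. Let $M(c,h)$ be the Virasoro Verma module with lowest weight vector $v$. For $c\in\mathbb R$ and $h,\lambda\in\mathbb C$, let $V(c,h,\lambda)$ be the space $M(c,h)$ with $K_n$ acting as $L_n-L_0+n\lambda$. Thus
$$K_nv=(-h+n\lambda)v\qquad(n\ge1).$$
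These are the generalized Verma modules of [T, §5], whose parameter $h+ih'$ is our $-h$.

Each carries a unique contravariant Hermitian form $B$ with $B(v,v)=1$. We call the module *unitary* if $B$ is positive semidefinite. Its quotient by the radical of $B$ is then a unitary representation.

**Previous results.** Tanimoto [T] constructed $B$ and proved that $V(c,h,\lambda)$ is irreducible exactly when $M(c,h)$ is. He posed the unitarity problem, and observed that his constructions give no unitary module with non-real $h$.

For $h$ real and $\operatorname{Re}\lambda=0$, $B$ is the Shapovalov form. For $c\ge1$ it is positive semidefinite exactly when $h\ge0$ [KR]. The oscillator construction used in [BS, W2], taken with a complex charge, gives further examples on a real hypersurface in parameter space (see (3.3)). We do not claim those as new.

For the stabilizer group, Weiner [W1] studied restrictions of representations of $\mathrm{Diff}(S^1)$. Del Vecchio, Iovieno and Tanimoto [DIT] constructed positive energy representations that are not restrictions. To my knowledge, the unitarity problem had not been solved for any $c>1$.

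**Theorem.** *Let $c>1$ and $h,\lambda\in\mathbb C$. Put $\kappa=(c-1)/24$ and $\Delta=2\operatorname{Re}\lambda$. Then $V(c,h,\lambda)$ is unitary if and only if*
$$\Delta\le\kappa\qquad\text{and}\qquad 2\operatorname{Re}\sqrt{\kappa-h}\ \le\ \sqrt\kappa+\sqrt{\kappa-\Delta},$$
*where square roots have nonnegative real part. For $c=1$ the condition is sufficient.*

Here are three consequences for $c>1$.

1. The restriction of $M(c,h)$ to $\mathcal K$ is unitary if and only if $6(\operatorname{Im}h)^2\le(c-1)\operatorname{Re}h$. The classical half-line $h\ge0$ becomes a solid parabola.
2. Every $h\in\mathbb C$ is the weight of a unitary module, for $\operatorname{Re}\lambda$ sufficiently negative.
3. By (2.1) below, $B$ is the matrix of three-point functions of a primary field of weight $\Delta$ between descendants of weights $\bar h$ and $h$. The theorem decides when this matrix is positive semidefinite.

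We do not prove necessity for $c=1$, treat $c<1$, or study integration to the group.

**Method.** The form $B$ is not graded, so the usual determinant argument is unavailable. In §§3–4 we prove positivity on a band of parameters by averaging positive forms along the dilation flow. In §5 a degenerate field shifts the parameters. This extends the band and also gives necessity (§6).

Several tools are borrowed. Complex Weyl operators are used as in [W2]. The reflection operator comes from Liouville theory [ZZ]. The averaging is modelled on Patterson's construction of conformal densities [P]. Shifting by a degenerate field is an idea familiar from [Te].

**Notation.** Write $Q=2\sqrt\kappa=b+b^{-1}$. We take $0<b\le1$ if $c\ge25$, and $|b|=1$, $\operatorname{Re}b>0$ if $1<c<25$. In both cases $\operatorname{Re}b\le Q/2$. Write
$$h=\kappa-a^2,\qquad \Delta=\kappa-d^2 .$$
If $\Delta\le\kappa$, we take $d\ge0$ and put
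$$\omega=Q/2+d-2|\operatorname{Re}a|.$$
The condition of the theorem is then $\Delta\le\kappa$ and $\omega\ge0$.

We use three standard facts about the Virasoro algebra. They are stated as (F1)–(F3) where they are needed.

## 2. The contravariant form

For $f=\sum\hat f_nz^n$ put $T(f)=\sum\hat f_nL_n$. Let $\mathfrak k$ be the space of Laurent polynomials $X$ with $X(1)=0$. Write $\dot X=dX/dz$, and let $\bar X$ be the Laurent polynomial that is conjugate to $X$ on $|z|=1$. By induction on the level, the vectors $T(X_1)\cdots T(X_j)v$ with $X_i\in\mathfrak k$ span $M(c,h)$.

Let $Z$ be a sesquilinear form on $M(c,h)$, antilinear in the first variable. Its *defects* are
$$\partial Z(X;u',u)=Z(u',T(X)u)-Z(T(\bar X)u',u)+\Delta\dot X(1)Z(u',u),\qquad X\in\mathfrak k.\tag{2.1}$$
Contravariance means that all defects vanish. So $B$ depends only on $(c,h,\Delta)$, and we speak of unitary triples.

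**Lemma 1.**

(a) For fixed $u',u$, the number $Z(u',u)-B(u',u)Z(v,v)$ is a finite linear combination of defects. The coefficients and arguments do not depend on $Z$.

(b) The set of unitary triples is closed, and it is closed under addition.

(c) A unitary triple satisfies $2\operatorname{Re}h\ge\Delta$.

*Proof.* Take $u',u$ to be words in the operators $L_n-L_0$ applied to $v$. Use (2.1) to move the factors of $u'$ to the second variable. Reorder so that negative indices stand on the left, and move those factors back. Then use $(L_n-L_0)v=-hv$ for $n>0$. Each step creates only defects and shorter words. This *reduction* proves (a).

It also shows that the entries of $B$ are polynomials in $c,h,\bar h,\Delta$, which gives closedness. For additivity, pull back $B_1\otimes B_2$ along the Virasoro homomorphism $v\mapsto v\otimes v$. Finally, (2.1) gives
$$B(L_{-1}v,L_{-1}v)-|B(v,L_{-1}v)|^2=2\operatorname{Re}h-\Delta.\qquad\blacksquare$$

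## 3. Fock space estimates

### 3.1 Operators

Let $\mathcal H$ be the Fock space of the $J_n$, $n\ne0$, with $[J_m,J_n]=m\delta_{m,-n}$ and $J_n^*=J_{-n}$. Let $\Omega$ be the vacuum and $N$ the level operator.

Put $z=e^{i\theta}$. In this section a prime on a function means $d/d\theta$, and $\int$ is the mean over the circle. Put
$$J(\theta)=\sum_{n\neq0} J_ne^{-in\theta},\qquad J(f)=\int Jf,\qquad k=Q/\sqrt2.$$
For a function $\varphi$ define
$$T[\varphi](f)=\int f\Big(\tfrac12:\!(J+\varphi)^2\!:+\kappa\Big)+k\int f'(J+\varphi).$$
Let $T^a=T[q]$, where $q=i\sqrt2\,a$ is constant.

**(F1)** [KR, GW, BS] The modes $L^a_n=T^a(z^n)$ represent the Virasoro algebra with central charge $c$, and $\Omega$ has lowest weight $\kappa-a^2$. The formal adjoint of $L_n^a$ is $L^{-\bar a}_{-n}$. Moreover
$$\|J_n\xi\|\le|n|^{1/2}\|(1+N)^{1/2}\xi\|,\qquad \|L^a_n\xi\|\le C(1+|n|)^{3/2}\|(1+N)\xi\|.$$

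Let $\iota_a:M(c,\kappa-a^2)\to\mathcal H$ be the resulting homomorphism with $\iota_av=\Omega$. Put $\Lambda=1+N$, and consider the Fréchet spaces
$$\mathcal G=\bigcap_{0<\gamma<1}\operatorname{Dom}e^{\Lambda^\gamma},\qquad \mathcal A=\Big\{f:\sum|\hat f_n|e^{|n|^\gamma}<\infty\text{ for all }0<\gamma<1\Big\}.$$
The algebra $\mathcal A$ contains the real analytic functions. By the Denjoy–Carleman theorem it also contains cutoff functions. By (F1) and subadditivity of $n^\gamma$, the operators $J(f)$ and $T^a(f)$ act on $\mathcal G$, continuously in the vector and in $f\in\mathcal A$.

Let $I$ be the arc $|z-1|\le1/4$. Fix a real $g\in\mathcal A$ with $g'=1$ outside $I$.

**Lemma 2.**

(a) The series $W_a=\exp(\sqrt2\,aJ(g))$ defines a continuous invertible operator on $\mathcal G$, entire in $a$. It satisfies
$$W_aT^a(f)W_a^{-1}=T[q(1-g')](f).\tag{3.1}$$
The right side is $T^0(f)$ if $f$ vanishes on $I$.

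(b) For real $f\in\mathcal A$ there is a unitary group $U_t$ that preserves $\mathcal G$ and satisfies $\frac d{dt}U_t\xi=iT^0(f)U_t\xi$ in $\mathcal G$. It commutes with every continuous operator on $\mathcal G$ that commutes with $T^0(f)$.

*Proof.* (a) Use (F1) and $\Lambda^{1/2}\le Cj^{1/(2\gamma)}e^{\Lambda^\gamma/j}$, each $j$ times. This gives
$$\|e^{\Lambda^\gamma}J(g)^j\xi\|\le C^jj^{j/(2\gamma)}\|e^{2\Lambda^\gamma}\xi\|.$$
Taking $\gamma>1/2$ proves convergence. Formula (3.1) follows from $[J(g),J(\theta)]=-ig'(\theta)$.

(b) Let $\xi(t)$ solve the equation with $T^0(f)$ compressed to finitely many levels. Put $E=e^{\ell\Lambda^\gamma}$, with $0<\ell\le1$. The block of $ET^0(f)E^{-1}-E^{-1}T^0(f)E$ between $\Lambda=m$ and $\Lambda=m+n$ has norm at most
$$C\ell\,|\hat f_n|(1+|n|)^{5/2}e^{|n|^\gamma}\,\big(m(m+n)\big)^{\gamma/2}.$$
This follows from (F1), from $|\sinh \ell x|\le\ell|x|e^{|x|}$, and from
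$$|(m+n)^\gamma-m^\gamma|\le|n|\min(m,m+n)^{\gamma-1}.$$
By Schur's test, the quadratic form of that operator is bounded in absolute value by $C_1\ell\Lambda^\gamma$. Hence, with $\ell=e^{-C_1|t|}$, the norm $\|E\xi(t)\|$ does not increase with $|t|$.

Since $\gamma<1$ is arbitrary, the compressed solutions and their derivatives are bounded in $\mathcal G$, locally uniformly in $t$. Bounded subsets of $\mathcal G$ are relatively compact, so a subsequence converges to a solution in $\mathcal G$. Solutions have constant norm because $T^0(f)$ is symmetric. They are therefore unique, and the remaining assertions follow. $\blacksquare$

### 3.2 The reflection operator

**(F2)** [KR] The Shapovalov matrix $S_n$ of $M(c,\kappa-a^2)$ at level $n$ has determinant a nonzero constant times
$$\prod_{r,l\ge1,\ rl\le n}(a_{rl}^2-a^2)^{p(n-rl)},\qquad a_{rl}=\tfrac12(rb+l/b),$$
where $p$ is the partition function.

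Note that $\operatorname{Re}a_{rl}\ge Q/2$. Call $c$ *generic* if the $a_{rl}$ are distinct. This excludes only countably many $c$.

**Lemma 3.** Let $c>1$ be generic and $a\ne\pm a_{rl}$ for all $r,l$. Then $\mathcal R_a=\iota_a\iota_{-a}^{-1}$ has norm at most $e^{C\sqrt n}$ at level $n$, locally uniformly in $a$.

*Proof.* At level $n$ we have $S_n=\iota_{\bar a}^*\iota_{-a}$. So $\mathcal R_a=\iota_aS_n^{-1}\iota_{\bar a}^*$ is rational in $a$. It is unitary for imaginary $a$, and hence finite at infinity.

At $a=\pm a_{rl}$ there is a singular vector of level $rl$. Its descendants give $S_n$ corank at least $p(n-rl)$, which is the order of the zero of $\det S_n$. By the Smith normal form, the poles of $S_n^{-1}$ are simple.

Multiply by a Blaschke product and apply the maximum principle in $\operatorname{Re}a\ge0$. At level $n$ this gives
$$\|\mathcal R_a\|^2\le\prod_{rl\le n}\frac{|a+\bar a_{rl}|^2}{|a-a_{rl}|^2}=\prod_{rl\le n}\Big(1+\frac{4\operatorname{Re}a\operatorname{Re}a_{rl}}{|a-a_{rl}|^2}\Big)\le\exp\sum_{rl\le n}\frac C{r+l}\le e^{C'\sqrt n}.$$
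The left half-plane is treated in the same way. $\blacksquare$

Consequently
$$Y_a=W_a\mathcal R_aW_{-a}^{-1}$$
and its formal adjoint $Y_a^\dagger$ are continuous on $\mathcal G$. By (3.1), both commute with $T^0(f)$ whenever $f$ vanishes on $I$.

### 3.3 Dilations

For $s\ge0$ put $\rho=-\tanh(s/2)$. For $u\in M(c,\kappa-a^2)$ put
$$u^a_s=e^{\rho L^a_{-1}}(1-\rho^2)^{L^a_0}e^{-\rho L^a_1}\iota_au .$$
From $[L^a_{-1},J_{-n}]=nJ_{-n-1}$ for $n\geq1$ we obtain
$$v^a_s=(1-\rho^2)^{\kappa-a^2}\exp\Big(\alpha\sum_{n>0}\frac{\rho^n}nJ_{-n}\Big)\Omega,\qquad \alpha=i\sqrt2\,(a-Q/2).$$
The same relation shows that $u^a_s$ is a $\mathcal G$-valued holomorphic function of $\rho$ for $|\rho|<1$. It is entire in $a$ when $u$ is a fixed word applied to $v$.

The $\mathfrak{sl}_2$ relations give the following identities as power series in $\rho$, and hence for all $s$:
$$\frac d{ds}u_s^a=(T(X_0)u)^a_s,\qquad (T(X)u)^a_s=T^a(X_{(s)})u^a_s.\tag{3.2}$$
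Here
$$X_0=\frac{z-z^{-1}}2,\qquad X_{(s)}(z)=\frac{(z-\rho)(1-\rho z)}{(1-\rho^2)z}\,X\Big(\frac{z-\rho}{1-\rho z}\Big).$$
By continuity, the second identity also holds for $X$ holomorphic near the closed disc.

Call a function of $s$ *tempered* if it is $O((1+s)^C)$ for some $C$. Let $\mathcal S^m$ be the space of families $f_s\in\mathcal A$ such that, for each $j\ge0$,
$$|\partial_\theta^jf_s(z)|\le(\text{tempered})\cdot|z-\rho|^{m-j}\qquad(|z|=1).$$
Then $\mathcal S^m\mathcal S^{m'}\subset\mathcal S^{m+m'}$ and $\partial_\theta\mathcal S^m\subset\mathcal S^{m-1}$. Since $|z-\rho|\ge\max(e^{-s},|z+1|/2)$, the mean of an element of $\mathcal S^{-1}$ is tempered.

The function $(z-\rho)/(1-\rho z)$ and its inverse lie in $\mathcal S^0$, and
$$\frac{z-\rho}{1-\rho z}-1=\frac{(1+\rho)(z-1)}{1-\rho z},\qquad \frac{1+\rho}{1-\rho}=e^{-s}.$$
Hence $X_{(s)}\in\mathcal S^1$ for $X\in\mathfrak k$. If also $\dot X(1)=0$, then $X_{(s)}\in e^{-s}\mathcal S^0$.

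Define the *free-field exponent*
$$\Delta_a=\kappa-(2\operatorname{Re}a-Q/2)^2.\tag{3.3}$$

**Lemma 4.** We have $\|W_av^a_s\|^2\asymp e^{-\Delta_as}$. For $f_1,\dots,f_j\in\mathcal S^1$,
$$\|W_aT^a(f_1)\cdots T^a(f_j)v^a_s\|^2\le(\text{tempered})\cdot e^{-\Delta_as},$$
locally uniformly in $a$.

*Proof.* Normal ordering gives
$$W_av^a_s=\nu_s\exp\Big(\sum_{n>0}z_nJ_{-n}\Big)\Omega,\qquad z_n=\frac{\alpha\rho^n}n+\sqrt2\,a\hat g_{-n},$$
with $|\nu_s|\asymp(1-\rho^2)^{\operatorname{Re}(\kappa-a^2)}$. The squared norm is $|\nu_s|^2\exp\sum n|z_n|^2$. The first claim follows from $1-\rho^2\asymp e^{-s}$ and $2\operatorname{Re}(\kappa-a^2)-|\alpha|^2=\Delta_a$.

This vector is a Fock vacuum for the current $J-j_s$, where $j_s=2\operatorname{Re}\sum nz_ne^{-in\theta}\in\mathcal S^{-1}$. By (3.1), it remains to show that
$$\|T[\varphi](f_1)\cdots T[\varphi](f_j)\Omega\|,\qquad \varphi=j_s+q(1-g')\in\mathcal S^{-1},$$
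is tempered.

Each factor lies in the space $\mathfrak l$ of families $T^0(f)+J(\psi)+\nu$, with $f\in\mathcal S^1$, $\psi\in\mathcal S^0$ and $\nu$ tempered. This space is closed under adjoints. It is closed under commutators, because the central terms are means of elements of $\mathcal S^{-1}$.

The Hilbert transform preserves $\mathcal S^0$. To estimate its $j$-th derivative at a point $z$, split the integral smoothly at distance comparable to $r=|z-\rho|$ from $z$. The near part is at most a tempered multiple of $r\cdot r^{-j-1}$. In the far part, differentiate the kernel. This gives a tempered multiple of $r^{-j}$, with an extra factor $O(1+s)$ if $j=0$.

Thus each $\psi\in\mathcal S^0$ is the sum of two elements of $\mathcal S^0$, one with only nonnegative modes and one with only nonpositive modes. The same holds in $\mathcal S^1$: split $f'$, take the primitives vanishing at $z=-1$, and note that the constant $f(-1)$ lies in $\mathcal S^1$.

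So each element of $\mathfrak l$ is a sum $A+A'$ in $\mathfrak l$, where $A$ and $A'^*$ act on $\Omega$ by tempered scalars. In a vacuum expectation, commute $A$ to the right and $A'$ to the left. Induction on the number of factors shows that the expectation is tempered. $\blacksquare$

## 4. Positivity on a band

**Proposition 5.** If $c>1$, $\Delta\le\kappa$ and $0\le\omega\le Q$, then $(c,h,\Delta)$ is unitary.

*Proof.* Write $h=\kappa-a_0^2$ with $x=-\operatorname{Re}a_0\ge0$. By closedness we may assume that $c$ is generic, that $a_0\ne\pm a_{rl}$, and that $d>0$ and $\omega>0$. The hypothesis then reads
$$\Delta_{a_0}\le\Delta<\Delta^*:=\kappa-\max(0,2x-Q/2)^2.$$
Fix $\Delta_1$ with $\Delta<\Delta_1<\Delta^*$, and write $u_s=u^{a_0}_s$.

**Step 1: cutoffs.** We construct positive contractions $p_\epsilon$ on $\mathcal H$, with $p_\epsilon\to1$ strongly as $\epsilon\to0$, such that the forms
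$$\beta(\xi',\xi)=\langle p_\epsilon W_{a_0}\xi',p_\epsilon W_{a_0}\xi\rangle$$
on $\mathcal G$ satisfy
$$\beta(\xi',T^{a_0}(f)\xi)=\beta(T^{a_0}(\bar f)\xi',\xi)\quad\text{if }f\text{ vanishes on }I,\tag{4.1}$$
$$\beta(u_s,u_s)\le C_{\epsilon,u}\,e^{-\Delta_1s}.\tag{4.2}$$

Let $u=T(X_1)\cdots T(X_j)v$ with $X_i\in\mathfrak k$, and use the same word for all $a$. We claim that there is a finite, compactly supported measure $m$, independent of $u$, such that
$$W_{a_0}u_s=\xi_s+\int Y_a\,\xi_s(a)\,dm(a),\qquad \|\xi_s\|^2,\ \|\xi_s(a)\|^2\le C_ue^{-\Delta_1s}.\tag{4.3}$$
We use the identity $W_au^a_s=Y_aW_{-a}u^{-a}_s$.

If $x\ge Q/4$, take $m=\delta_{a_0}$. Since $\Delta_{-a_0}=\Delta^*$, Lemma 4 gives (4.3).

If $x<Q/4$, apply Cauchy's formula
$$W_{a_0}u_s=\frac1{2\pi i}\oint e^{\ell s(a-a_0)^2}\,W_au^a_s\,\frac{da}{a-a_0}$$
on the rectangle $|\operatorname{Re}a|\le Q/4$, $|\operatorname{Im}(a-a_0)|\le H$. On the left side insert the identity above, and let $m$ be arc length there. On both vertical sides, Lemma 4 now applies with exponent $\kappa=\Delta^*$. The exponential factor has modulus at most
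$$\exp\big(\ell s\,[Q^2/4-(\operatorname{Im}(a-a_0))^2]\big).$$
Choose $\ell>0$ small to control the vertical sides, and then $H$ large to control the horizontal sides. This proves (4.3).

The operator $\xi\mapsto(Y_a^\dagger\xi)_a$ from $\mathcal G$ to $L^2(m;\mathcal H)$ is closable, because its adjoint is defined on simple $\mathcal G$-valued functions. Let $\mathcal Y$ be its closure, and put
$$p_\epsilon=(1+\epsilon\mathcal Y^*\mathcal Y)^{-1/2}.$$
Then $\|\mathcal Yp_\epsilon\|\le\epsilon^{-1/2}$, so (4.3) implies (4.2).

Let $f$ be real and vanish on $I$. By Lemma 2(b), $U_t$ preserves the core $\mathcal G$ and the form $\|\mathcal Y\xi\|^2$. Hence it commutes with $\mathcal Y^*\mathcal Y$ and with $p_\epsilon$. Differentiating in $t$ and using (3.1) gives (4.1).

**Step 2: approximate invariance.** Put
$$F(s)=\beta(v_s,v_s),\qquad M=1+|\Delta_{a_0}|+|\Delta|,\qquad \tilde F(s)=F(s)+e^{-Ms}.$$
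We show that for $X\in\mathfrak k$ with $\dot X(1)=0$,
$$\big|\beta(u'_s,(T(X)u)_s)-\beta((T(\bar X)u')_s,u_s)\big|\le Ce^{-s/2}\tilde F(s).\tag{4.4}$$
All constants in this step are independent of $\epsilon$. We write $T$ for $T^{a_0}$.

Let $\mathcal E$ be the span of the families $T(f_1)\cdots T(f_j)v_s$ with $f_i\in\mathcal S^1$. It contains every $u_s$. By Lemma 4, $\beta$ is $O(e^{Ms})$ on any pair of elements of $\mathcal E$. Put $M'=2M+1$, and write $\equiv$ for congruence modulo $e^{-M's}\mathcal E$. Replacing an argument of $\beta$ by a congruent one costs $O(e^{-s}\tilde F)$.

Let $\mathcal U$ be the unital algebra generated by the $T(f)$ with $f\in\mathcal S^1$ vanishing on $I$. By (4.1), each $A\in\mathcal U$ has a $\beta$-adjoint $A^\star\in\mathcal U$ that does not depend on $\epsilon$. Put $\nu(A)^2=\beta(Av_s,Av_s)/\tilde F(s)$. Cauchy–Schwarz gives $\nu(A)^2\le\nu(A^\star A)$, and Lemma 4 gives $\nu(A)\le C_Ae^{Ms}$ for every $A$. Iterating, we get $\nu(A)^{2^j}\le C_{A,j}e^{Ms}$ for every $j$. Therefore
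$$\beta(Av_s,Av_s)\le C_Ae^{s/2}\tilde F(s)\qquad(A\in\mathcal U).\tag{4.5}$$

Next we replace dilated vector fields by fields that vanish on $I$. Choose a real $\chi\in\mathcal A$ that equals $1$ on $I$ and is supported in $|z-1|\le1/3$. Put
$$\zeta(z)=\Big(1-\Big(\frac{1-z}{1-\rho}\Big)^n\Big)^r,\qquad n=\lceil M's\rceil+1,$$
where $r$ is a fixed large integer.

On the closed disc the inner $n$-th power has modulus at most $(1+e^{-s})^n$, which is bounded in $s$. So all derivatives of $\zeta$ are tempered there. Since $\zeta(\rho)=0$, we get $\zeta\in\mathcal S^1$. On the support of $\chi$ the inner power has modulus at most $3^{-n}$, so $\chi(1-\zeta)\in e^{-M's}\mathcal S^0$.

Let $X\in\mathfrak k$ and $u$ be given. For large $r$ we have $X_{(s)}\zeta=\tilde X_{(s)}$, where $\tilde X$ is holomorphic near the closed disc and vanishes at $0$ to an order exceeding every level occurring in $u$. By (3.2), $T(X_{(s)}\zeta)u_s=0$. Consequently
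$$(T(X)u)_s\equiv T(f_X)u_s,\qquad f_X=X_{(s)}(1-\zeta)(1-\chi),$$
and $T(f_X)\in\mathcal U$. By induction, every $u_s$ is congruent to $Av_s$ for some $A\in\mathcal U$.

By (4.1), the difference in (4.4) equals $\beta(u'_s,T(f)u_s)+O(e^{-s}\tilde F)$, where
$$f=f_X-\overline{f_{\bar X}}=X_{(s)}(\bar\zeta-\zeta)(1-\chi).$$
If $\dot X(1)=0$, then $f\in e^{-s}\mathcal S^1$, so $e^sT(f)\in\mathcal U$. Replace $u'_s,u_s$ by $A'v_s,Av_s$, and apply Cauchy–Schwarz and (4.5). This proves (4.4).

**Step 3: averaging.** By (4.2),
$$Z_\epsilon(u',u)=\int_0^\infty e^{\Delta s}\beta(u'_s,u_s)\,ds$$
is a finite positive semidefinite form on $M(c,h)$. Since $\Delta\ge\Delta_{a_0}$, Lemma 4 and Fatou's lemma give $Z_\epsilon(v,v)\to\infty$ as $\epsilon\to0$.

We have $\bar X_0=-X_0$ and $\dot X_0(1)=1$. So (3.2) gives
$$\partial Z_\epsilon(X_0;u',u)=\int_0^\infty\frac d{ds}\big(e^{\Delta s}\beta(u'_s,u_s)\big)ds=-\beta(u'_0,u_0)=O(1).$$
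If $\dot X(1)=0$, then (4.4) gives, for every $S>0$,
$$|\partial Z_\epsilon(X;u',u)|\le C_S+Ce^{-S/2}Z_\epsilon(v,v).$$
Thus every defect is $o(Z_\epsilon(v,v))$. By Lemma 1(a), $Z_\epsilon/Z_\epsilon(v,v)\to B$ pointwise, so $B\ge0$. $\blacksquare$

## 5. Shifting the parameters

Let $a$ be either root of $a^2=\kappa-h$. Put
$$a_1=a+b/2,\qquad h_1=\kappa-a_1^2,\qquad t=Q/2+d+2\operatorname{Re}a,$$
$$R=\frac{\Gamma(1+2bd)\,\Gamma(\bar b(2d+b))}{b\,\Gamma(bt)\,\Gamma(\bar b(t+b))\,\Gamma\big(b(\frac Q2+d+a-\bar a)\big)\,\Gamma\big(\bar b(\frac Q2+d-a+\bar a)\big)}.$$
Call $d$ *admissible* if $d\ge0$, or if $d\in i(0,\infty)$ with the restriction $|d|<1/2$ when $c<25$.

**Proposition 6.** Let $c>1$, let $(c,h,\Delta)$ be unitary, and let $d$ be admissible.

(a) If $d\in i(0,\infty)$, then $R=0$.

(b) If $d\ge0$, then $R\ge0$. If moreover $R\ne0$, then $(c,\,h_1,\,\kappa-(d+\operatorname{Re}b)^2)$ is unitary.

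The proof uses the degenerate field of weight $\delta=-\frac12-\frac34b^2$. Put $\mu=h-h_1-\delta$.

**(F3)** [BPZ, BDIZ] Define $\Psi_n\in M(c,h)$ of level $n$ by
$$\Psi_0=\frac v{\Gamma(1+2ba_1)},\qquad n(n+2ba_1)\Psi_n=-b^2\sum_{j=1}^nL_{-j}\Psi_{n-j}.$$
These vectors extend to entire functions of $a$. For $j\geq1$ they satisfy
$$L_j\Psi_n=(\mu+n-j+(j+1)\delta)\Psi_{n-j},$$
where $\Psi_n=0$ for $n<0$.

*Proof of Proposition 6.* Unitarity is used only in Steps 4 and 5.

**Step 1: differential equations.** Put
$$G(z,w)=\sum_{m,n}B(\Psi_m,\Psi_n)z^nw^m,\qquad \vartheta=z\partial_z,\quad\vartheta'=w\partial_w.$$
Insert the recursion (F3), and move $L_{-j}-L_0$ to the first variable by (2.1). Summing the geometric series gives
$$\Big[\frac{\vartheta(\vartheta+2ba_1)}{b^2}+\frac z{1-z}(\vartheta-\vartheta'+h-\bar h)+\frac{\Delta z}{(1-z)^2}+\frac{zw}{1-zw}(\vartheta'+\bar h-\bar h_1)+\frac{\bar\delta zw}{(1-zw)^2}\Big]G=0.\tag{5.1}$$
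Since $B$ is Hermitian, $G$ also satisfies the *mirror* equation, in which $z,w$ are exchanged and the constants are conjugated.

Introduce
$$x=\frac{1-z}z,\qquad y=\frac{1-w}w,\qquad \eta=\frac{1-z}{1-zw},\qquad\eta'=\frac{1-w}{1-zw},$$
and put $D=x\partial_x=(z-1)\vartheta$ and $D'=y\partial_y$. The ring $\mathcal P=\mathbb C[z,w,\eta,\eta']$ is stable under $D$ and $D'$, because $D\eta=z\eta\eta'$ and $D'\eta=-zw\eta\eta'$.

Multiply (5.1) by $(1-z)^2$. Its $\vartheta'$ terms combine to $z\eta D'$. So $D^2G$ is a $\mathcal P$-combination of $G,DG,D'G$, and by symmetry so is $D'^2G$. Hence $\Phi=(G,DG,D'G,DD'G)$ satisfies
$$D\Phi=A\Phi,\qquad D'\Phi=A'\Phi,\tag{5.2}$$
where $A,A'$ are matrices over $\mathcal P$ that depend continuously on $(a,d)$.

In particular, $(\vartheta+\vartheta')\Phi$ is $\Phi$ times a matrix holomorphic in the unit bidisc. The usual majorant argument at a regular singular point, applied to homogeneous components, shows that $G$ converges in the bidisc. The convergence is locally uniform in the parameters.

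**Step 2: exponents at $z=w=1$.** Put $x=\xi y$. The matrices $A,A'$ are holomorphic in $(\xi,y)$ near $[0,1]\times\{0\}$. At $y=0$ the equations become
$$\big[b^{-2}D(D-1)-D+\eta D'+\Delta+\bar\delta\eta^2\big]G=0,\qquad \eta=\frac x{x+y},\tag{5.3}$$
together with the mirror equation.

Put $\alpha_\pm=Q/2\mp d$, $\tau=-|b|^2/2$ and $\sigma=2\operatorname{Re}b$. Substitution verifies the following homogeneous solutions of this pair.

- The functions $x^{b\alpha_\pm}y^{\bar b\alpha_\pm}(x+y)^\tau$ are solutions, of degrees $e_\pm=\sigma\alpha_\pm+\tau$.
- If $b$ is not real, so are
$$x^{b\alpha_\pm}y^{\bar b\alpha_\mp}(x+y)^\tau\big((Q+b-2\alpha_\pm)x+(b-2\alpha_\pm)y\big).$$
- If $b$ is real, the two equations coincide on functions homogeneous of degree $-2\delta$. They give one second-order equation in $\xi$, and hence two solutions of that degree.

In both cases the two additional degrees are
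$$e_3=e_++|b|^2+2bd,\qquad e_4=e_++|b|^2+2\bar bd.$$
For admissible $d$, their real parts exceed $\operatorname{Re}e_+$. Also $e_--e_+=2\sigma d$.

Call $d$ *generic* if these four solutions are independent, distinct degrees do not differ by integers, and $2bd\notin\mathbb Z$. This excludes a countable set. For generic $d$, the matrix $E(\xi)=(A+A')|_{y=0}$ is diagonalizable with eigenvalues $e_+,e_-,e_3,e_4$. This holds also at $\xi=0$, since its squarefree annihilating polynomial is independent of $\xi$. By continuity, for every $d$ the matrix $E=E(1)$ satisfies
$$(E-e_+)(E-e_-)(E-e_3)(E-e_4)=0.\tag{5.4}$$

**Step 3: the leading coefficient.** Restrict to the diagonal $x=y=e^{-s}$. We claim that
$$\lim_{s\to\infty}e^{e_+s}\Big(e_-G+\frac{dG}{ds}\Big)=\sigma2^\tau R.\tag{5.5}$$

The vector $\tilde\Phi=e^{e_+s}\Phi$ satisfies
$$\frac{d\tilde\Phi}{ds}=\big(e_+-E+O(e^{-s})\big)\tilde\Phi.\tag{5.6}$$
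The eigenvalues of $e_+-E$ have nonpositive real part, so $\tilde\Phi=O(e^{s/2})$. By (5.4), $e^{s(e_+-E)}(e_--E)$ converges exponentially fast. Variation of constants shows that $(e_--E)\tilde\Phi$ converges, locally uniformly in $(a,d)$. Its first component is the expression in (5.5). So the limit exists and is continuous, and we may assume that $d$ is generic and $2ba_1\notin\mathbb Z$.

Frobenius theory in $y$, with $\xi$ as a parameter, gives $\Phi=\sum_ey^e\Phi_e(\xi,y)$. The sum runs over the distinct degrees, each $\Phi_e$ is holomorphic in $y$, and each summand solves (5.2). The leading term of the $e_+$ summand of $G$ solves the limiting pair of equations. It is therefore
$$C\,x^{b\alpha_+}y^{\bar b\alpha_+}(x+y)^\tau$$
for some constant $C$, and the limit in (5.5) is $2\sigma d\,2^\tau C$.

Along $x=0$, the residue $A$ is diagonalizable with eigenvalues $b\alpha_\pm$. This is true both for $|w|<1$ and in the chart $(\xi,y)$. Let $G_+(w)$ be the coefficient of $x^{b\alpha_+}$ in $G$; it is holomorphic for $|w|<1$. Expanding each $\Phi_e$ at $\xi=0$ shows that $C$ is the coefficient of
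$$y^{e_+-b\alpha_+}=y^{\bar b(Q/2-d-b/2)}$$
in $G_+$.

To compute it, consider the following equation, with parameters $(b,a,a',d)$:
$$\Big[\frac{\vartheta(\vartheta+2ba+b^2)}{b^2}+\frac z{1-z}(\vartheta+a'^2-a^2)+\frac{(\kappa-d^2)z}{(1-z)^2}\Big]f=0.\tag{5.7}$$
Its solutions holomorphic at $0$ are multiples of
$$(1-z)^{b\alpha_+}\,{}_2F_1\big(b(\alpha_++a+a'),\,b(\alpha_++a-a');\,1+2ba+b^2;\,z\big).$$
Normalize by $f(0)=1/\Gamma(1+2ba+b^2)$. By Gauss's connection formula, the coefficient of $(1-z)^{b\alpha_+}$ at $z=1$ is then
$$\frac{\Gamma(2bd)}{\Gamma(b(\frac Q2+d+a+a'))\,\Gamma(b(\frac Q2+d+a-a'))}.\tag{5.8}$$

By (5.1), $G(z,0)$ solves (5.7) with parameters $(b,a,\bar a,d)$. This determines $G_+(0)$. Next take the coefficient of $x^{b\alpha_+}$ in the mirror equation, using
$$\Delta+\delta+b\alpha_+=\kappa-(d+b/2)^2.$$
It shows that $G_+$ solves (5.7) with parameters $(\bar b,\bar a,a_1,d+b/2)$. Since $G(0,0)=|\Gamma(1+2ba_1)|^{-2}$, the constant $C$ is the product of the two corresponding values of (5.8). That product is $R/(2d)$, which proves (5.5).

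**Step 4: signs.** Unitarity gives $G\ge0$ on the diagonal.

Let $d=ip$ with $p>0$, and put $\tilde G=e^{s\operatorname{Re}e_+}G\geq0$. Then (5.5) says
$$\frac{d\tilde G}{ds}+i\sigma p\,\tilde G=\sigma2^\tau Re^{i\sigma ps}+o(1).$$
If $R\ne0$, taking imaginary parts shows that $\tilde G$ changes sign. This proves (a).

If $d>0$, then (5.4) and (5.6) show that $\tilde\Phi$ converges to a vector in $\ker(E-e_+)$. By (5.5) its first component is $2^\tau R/(2d)$. If $d=0$, then $d\tilde\Phi/ds$ converges, and its first component tends to $\sigma2^\tau R$. In both cases $R\ge0$. Moreover, if $R\ne0$, then $\Phi/G$ converges and $(D+D')G/G\to e_+$.

**Step 5: the limiting form.** Let $d\ge0$ and $R\neq0$. By (F3) and the universal property of Verma modules, there is a linear map $\psi(z):M(c,h_1)\to M(c,h)((z))$ such that $\psi(z)v=\sum\Psi_nz^n$ and
$$T(X)\psi(z)-\psi(z)T(X)=\mathcal D_X\psi(z),\qquad \mathcal D_X=X(z)(\vartheta+\mu+\delta)+\delta z\dot X(z).$$
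Put $G_{u',u}=B(\psi(\bar w)u',\psi(z)u)$. For $X\in\mathfrak k$, contravariance of $B$ gives
$$G_{u',T(X)u}-G_{T(\bar X)u',u}=\big(-\Delta\dot X(1)-\mathcal D_X+\mathcal D'_X\big)G_{u',u},\tag{5.9}$$
where $\mathcal D'_X=X(1/w)(\vartheta'+\bar\mu+\bar\delta)-\bar\delta w^{-1}\dot X(1/w)$.

Since $X(1)=0$, these are first-order operators in $D$ and $D'$ with Laurent polynomial coefficients. As $z,w\to1$,
$$\mathcal D_X\to\dot X(1)(D+\delta),\qquad \mathcal D'_X\to-\dot X(1)(D'+\bar\delta).$$

Apply the reduction of Lemma 1, using (5.9), and then (5.2). It expresses each $G_{u',u}$ as a combination of the components of $\Phi$, with coefficients in $\mathcal P[z^{-1},w^{-1}]$. So these series converge for $0<|z|,|w|<1$, and
$$B_1(u',u)=\lim_{s\to\infty}G_{u',u}/G$$
exists along the diagonal. It is positive semidefinite, and $B_1(v,v)=1$.

The $s$-derivative of $G_{u',u}/G$ also converges, necessarily to $0$. Hence $(D+D')G_{u',u}/G\to e_+B_1(u',u)$. Divide (5.9) by $G$ and pass to the limit. It follows that $B_1$ is contravariant with parameter
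$$\Delta+e_++\delta+\bar\delta=\kappa-(d+\operatorname{Re}b)^2.$$
This proves (b). $\blacksquare$

## 6. Proof of the theorem

If $\operatorname{Re}\zeta>0$, neither $b\zeta$ nor $\bar b\zeta$ is a nonpositive integer. Hence, for admissible $d$,
$$\operatorname{Re}t>0\quad\Longrightarrow\quad R\ne0.\tag{6.1}$$

**Sufficiency.** Proposition 5 covers $0\le\omega\le Q$. Consider parameters $(a_1,d_1)$ with $\operatorname{Re}a_1\le0$ whose value of $\omega$ is $\omega_1>Q$. Put
$$a=a_1-b/2,\qquad d=d_1-\operatorname{Re}b.$$
Then $d>0$, and $(a,d)$ has $t=\omega=\omega_1-2\operatorname{Re}b>0$. By (6.1) and Proposition 6(b), unitarity at $(a,d)$ implies unitarity at $(a_1,d_1)$. Finitely many such steps reach the band.

The assertion for $c=1$ follows from closedness, letting $Q\downarrow0$ with $a$ and $d$ fixed.

**Necessity of $\Delta\le\kappa$.** Suppose that $(c,h,\Delta)$ is unitary and $\Delta>\kappa$. Choose $\operatorname{Re}a\ge0$ and $d\in i(0,\infty)$. If $d$ is admissible, then (6.1) contradicts Proposition 6(a). This settles $c\ge25$.

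If $1<c<25$, apply that case to the unitary triple $(25c,25h,25\Delta)$. It gives $\Delta<c/24$, so $|d|^2<1/24$. Thus $d$ is admissible, and we have the same contradiction.

**Necessity of $\omega\ge0$ for $1<c<25$.** Choose $\operatorname{Re}a\le0$, so that $t=\omega$. Since $|b|=1$,
$$R=\omega\,\left|\frac{\Gamma(1+2bd)}{\Gamma(1+b\omega)\,\Gamma(b(\frac Q2+d+a-\bar a))}\right|^2 .$$
The second factor is positive, because $b$ is not real. Proposition 6(b) gives $\omega\ge0$.

**Necessity of $\omega\ge0$ for $c\ge25$.** Again choose $\operatorname{Re}a\le0$. Then $R$ is a positive multiple of $1/\big(\Gamma(b\omega)\Gamma(b\omega+b^2)\big)$, which is negative for $-b<\omega<0$. So
$$\text{no unitary triple with }c\ge25\text{ has }-1<\omega/b<0.\tag{6.2}$$

Suppose a unitary triple has $\omega\le-b$. Apply Proposition 6(b) with the root $\operatorname{Re}a\ge0$. By (6.1), this gives a unitary triple with the same $\omega$ and with $d$ increased by $b$. Repeating, we may assume $d\ge Q/2$.

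The triples $(c'',0,0)$ with $c''\ge1$ are unitary [KR]. By additivity, $(1+24\kappa',h,\Delta)$ is unitary for all $\kappa'\ge\kappa+\frac1{24}$. Its value of $\omega$ is
$$\omega(\kappa')=\sqrt{\kappa'}+\sqrt{\kappa'-\Delta}-2\operatorname{Re}\sqrt{\kappa'-h}.$$

At $\kappa'=\kappa$ the first two roots are at least $Q/2$, and $\operatorname{Re}\sqrt{\kappa'-h}$ is nondecreasing in $\kappa'$. Therefore
$$\omega\big(\kappa+\tfrac1{24}\big)\le-b+\frac1{12Q}<0.$$
As $\kappa'\to\infty$ we have $b(\kappa')\sim1/(2\sqrt{\kappa'})$, and so
$$\omega(\kappa')/b(\kappa')\longrightarrow2\operatorname{Re}h-\Delta.$$
This limit is nonnegative by Lemma 1(c). By continuity, $\omega(\kappa')/b(\kappa')$ takes a value in $(-1,0)$, contradicting (6.2). The theorem is proved. $\blacksquare$
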